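\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{lemmaa}{Lemma}
\renewcommand{\thelemmaa}{\Alph{lemmaa}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathop{\mathbf{E}}\nolimits}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Irr}{{\rm Irr}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Nm}{{\rm Nm}}
\newcommand{\cov}{{\rm cov}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\tG}{\widetilde{\mathbf{G}}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}

\title[Many zeros of many characters of groups involving $A_n$]
{Many zeros of many characters of every group involving $\boldsymbol{A_n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
If a finite group has a section $A_n$, or a composition factor of Lie type of rank $n$, then a random irreducible character vanishes at a random element with probability at least $1-n^{-1+o(1)}$. We prove a relative form of this bound, for which the exponent is best possible.
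\end{abstract}
\maketitle
\thispagestyle{empty}

\section{Introduction}
For a finite group $G$, let $P(G)$ be the probability that $\chi(g)\neq0$ when $\chi\in\Irr(G)$ and $g\in G$ are uniform and independent. Miller \cite{Miller} showed that $P(S_n)\to0$, and Gallagher, Larsen and Miller \cite{GLM} showed that $P(\GL(n,q))\to0$, uniformly in $q$. Counting classes instead of elements, Larsen and Miller \cite{LM} treated the simple groups of Lie type of growing rank; see also Nam and Pusk\'as \cite{NP}. These proofs rest on a description of the classes or characters of the group in hand. We show that it is enough to know one composition factor.

The \emph{rank} of $A_r$ will mean $r$, and the rank of a simple group of Lie type will mean that of the ambient algebraic group.

\begin{theorem}\label{T1}
As $r\to\infty$, we have
\[P(G)\le r^{-1+o(1)}\]
uniformly over all finite groups $G$ which have a composition factor of rank $r$ or a section isomorphic to $A_r$.
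\end{theorem}

So for large $n$, almost all character values vanish in \emph{every} finite group containing $S_n$, for instance in $\GL(n,R)$ for every finite ring $R\neq0$. Read in the other direction, $P(G)\ge\varepsilon$ bounds the ranks of all composition factors of $G$ by $\varepsilon^{-1-o(1)}$. Their orders cannot be bounded, since $P({\rm PSL}(2,q))\to1/2$.

For $N\trianglelefteq G$ and $\theta\in\Irr(N)$, let $\Irr(G|\theta)$ be the set of irreducible characters of $G$ lying over $\theta$. Define $P(G|\theta)$ like $P(G)$, but with $\chi$ uniform in $\Irr(G|\theta)$.

\begin{theorem}\label{T2}
Let $P_r$ be the supremum of $P(G|\theta)$ over all $(G,N,\theta)$ for which $G/N$ has a composition factor of rank at least $r$. Then
\[P_r=r^{-1+o(1)}.\]
If $G/N$ has a composition factor of Lie type of rank $r\ge2$, then $P(G|\theta)=O(r^{-1}\log^3r)$.
\end{theorem}

We do not know the best exponent when $N=1$. It matters that elements, and not classes, are counted. For fixed $X$ and a large prime $p$, almost all classes of the regular wreath product $C_p\wr X$ consist of $p$-elements and all degrees are prime to $p$, so almost all entries of the character table are non-zero. The density of zeros in the character table of $S_n$ is an open problem \cite{PS}, which we do not address.

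As in \cite{GLM}, we combine an inequality valid for all groups with a property of almost all elements. The inequality of \cite{GLM} involves character degrees. Ours involves only subgroups of a quotient of $G$, and is close in spirit to the Brauer--Suzuki theory of exceptional characters.

For a cyclic group $D$, let $D^*$ be its set of generators. An \emph{$(m,\delta)$-pencil} in a finite group $X$ is a coset $Y=Cg$ of a subgroup $C$ normalized by $g$, together with a cyclic group $D\ne1$, a surjective homomorphism $\nu_0\colon C\to D$, a map $\nu\colon Y\to D$, and an element $w\in X$ with $Y^w=Y$, such that:
\begin{enumerate}[\rm(P1)]
\item $\nu(cy)=\nu(yc)=\nu_0(c)\nu(y)$ for $c\in C$ and $y\in Y$;
\item $\nu(y^w)=\nu(y)^b$ for $y\in Y$, where $b$ is an integer whose multiplicative order modulo each prime divisor of $|D|$ is at least $m$;
\item for each $u\in D^*$, there are at most $\delta|D^*|$ elements $u'\in D^*$ for which $\nu^{-1}(u')$ meets an $X$-conjugate of $\nu^{-1}(u)$.
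\end{enumerate}
Its \emph{generic part} is $Y^*=\nu^{-1}(D^*)$. The simplest example is the cyclic kernel of a Frobenius group with complement of order $m$.

\begin{lemmaa}\label{A}
Let $N\trianglelefteq G$ and $\theta\in\Irr(N)$. Suppose that $G/N$ has a family of $(m,\delta)$-pencils whose generic parts miss at most a proportion $\varepsilon$ of $G/N$ and cover no element more than $\mu$ times. Then
\begin{equation}\label{eq:A}
P(G|\theta)\le\varepsilon+\mu\Bigl(\frac4m+\delta\Bigr).
\end{equation}
\end{lemmaa}

\begin{lemmaa}\label{B}
A finite group with a composition factor of Lie type of sufficiently large rank $r$ has a family of pencils as in Lemma~\ref{A}, with
\[m=\frac r{48\log r},\qquad\delta=\frac1r,\qquad\varepsilon=O\Bigl(\frac{\log r}r\Bigr),\qquad\mu=O(\log^2r).\]
\end{lemmaa}

Alternating factors are handled by Clifford theory and two further lemmas.

\begin{lemmaa}\label{C}
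Let $K\trianglelefteq H$ and let $\eta\in\Irr(K)$ be $H$-invariant. If $H/K$ has a minimal normal subgroup $A_k^t$ with $k$ sufficiently large, then $P(H|\eta)\le k^{-2}$.
\end{lemmaa}

\begin{lemmaa}\label{D}
Let $X$ have a composition factor $A_n$, and let $T\le X$ have no composition factor $A_k$ with $k\ge\sqrt n$. Then the conjugates of $T$ cover at most a proportion $n^{-1+o(1)}$ of $X$.
\end{lemmaa}

All implied constants and thresholds are absolute, and $\E$ denotes an average.

\section{Proof of Theorems~\ref{T1} and~\ref{T2} using Lemmas~\ref{A}--\ref{D}}

Two elementary facts will be used several times. If $H\le G$, and $U\subset H$ is invariant under $H$-conjugation, then the union $U^G$ of its $G$-conjugates satisfies
\begin{equation}\label{union}
|U^G|/|G|\le|U|/|H|.
\end{equation}
If $c(x)$ is the number of cycles of a uniform $x\in S_n$, then $\E2^{c(x)}=n+1$, so
\begin{equation}\label{cycles}
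\mathbf P[c(x)>y]\le(n+1)2^{-y}.
\end{equation}

For a factor of Lie type, the upper bound in Theorem~\ref{T2} follows from Lemmas~\ref{A} and~\ref{B}. Suppose that $G/N$ has a composition factor $A_r$. Call a group \emph{thin} if it has no composition factor $A_k$ with $k\ge\sqrt r$.

We claim that $\Irr(G|\theta)$ is a disjoint union of pieces, each the bijective image under induction of a set $\Irr(H|\eta)$, where $N\le K\trianglelefteq H\le G$, the character $\eta\in\Irr(K)$ is $H$-invariant, $K/N$ is thin, and $H/K$ has no non-trivial thin normal subgroup. Let $K/N$ be the largest thin normal subgroup of $G/N$. Then $\Irr(G|\theta)$ is a disjoint union of sets $\Irr(G|\eta)$ with $\eta\in\Irr(K)$. If $\eta$ is $G$-invariant, this set is a piece. Otherwise it is induced bijectively from $\Irr(I|\eta)$, where $I<G$ is the inertia group, and the claim follows by induction applied to $(I,K,\eta)$.

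Consider one piece. If $H=K$, its characters vanish off the conjugates of $H$, which cover at most a proportion $r^{-1+o(1)}$ of $G$ by Lemma~\ref{D}. If $H>K$, a minimal normal subgroup of $H/K$ has the form $A_k^t$ with $k\ge\sqrt r$. By \eqref{union} and Lemma~\ref{C}, the probability of a non-zero value within the piece is then at most $P(H|\eta)\le1/r$. Hence $P_r\le r^{-1+o(1)}$.

For the lower bound, let $T\le S_r$ be generated by an $r$-cycle. Put $N=\{\pm1\}^{S_r/T}$ and $G=N\rtimes S_r$, and let $\theta$ be the coordinate indexed by $T$. Every $\chi\in\Irr(G|\theta)$ is induced from a linear character of $NT$. For $z\in N$ and $x\in S_r$, we therefore have $\chi(zx)=\sum_iz_i\zeta_i$, where $i$ runs over the fixed points of $x$ on $S_r/T$ and the $\zeta_i$ are roots of unity independent of $z$. If $x$ is an $r$-cycle, the sum is non-empty, so it is non-zero for at least half of all $z$. Thus $P_r\ge1/(2r)$, and Theorem~\ref{T2} is proved.

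The case $N=1$ gives Theorem~\ref{T1} for composition factors. A section $A_r$ of $G$ is a section of some composition factor $S$. A finite linear group with a section $A_r$ has degree at least $(2r-6)/3$ \cite[Theorem~5.7A]{DixM}. By the classification of finite simple groups, the rank of $S$ is therefore at least a constant times $r$ when $r$ is large.\qed

\section{A number theoretic lemma: sums of roots of unity}

For a cyclotomic number $\alpha$, let $[\alpha]$ be the mean of $|\alpha'|^2$ over the Galois conjugates $\alpha'$ of $\alpha$. As the Galois group is abelian, a rational linear relation among numbers $|\alpha|^2$ also holds for the numbers $[\alpha]$. In particular
\begin{equation}\label{norm1}
\sum_{g\in G}[\chi(g)]=|G|\qquad(\chi\in\Irr(G)).
\end{equation}
The device of Burnside used in \cite{GLM} is that $[\alpha]\ge1$ for every non-zero cyclotomic integer $\alpha$. We need a stronger bound in the presence of symmetry, and obtain it from an identity of Cassels \cite{Cassels}.

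For $D$ cyclic, let $\cR(D)$ be the set of functions on $D^*$ which are linear combinations of characters of $D$ with cyclotomic integer coefficients. Put $\|F\|^2=\E_{u\in D^*}[F(u)]$.

\begin{lemma}\label{roots}
Let $F\in\cR(D)$.
\begin{enumerate}[\rm(i)]
\item If $F\neq0$, then $\|F\|^2\ge1$.
\item Suppose that $F$ is not constant and that $F(u^c)=\zeta F(u)$ for all $u\in D^*$, where $\zeta$ is a root of unity and $c$ has order at least $e$ modulo each prime divisor of $|D|$. Then $\|F\|^2\ge e/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell$ be a prime divisor of $|D|$, and write $D=D_\ell\times D'$ with $D_\ell$ the Sylow subgroup. Then $F(u,v)=\sum_\lambda\lambda(u)A_\lambda(v)$, with $\lambda\in\Irr(D_\ell)$ and $A_\lambda\in\cR(D')$. The mean of $\lambda$ over $D_\ell^*$ is $1$ if $\lambda=1$, is $-1/(\ell-1)$ if $\lambda$ has order $\ell$, and is $0$ otherwise. So the partial sums $F_\Lambda$, taken over the cosets $\Lambda$ of the subgroup $\Lambda_0\le\Irr(D_\ell)$ of order $\ell$, are orthogonal components of $F$, and
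\begin{equation}\label{cassels}
\|F_\Lambda\|^2=\frac1{\ell-1}\sum_{\{\lambda,\lambda'\}\subset\Lambda}\|A_\lambda-A_{\lambda'}\|^2.
\end{equation}
If $F_\Lambda\ne0$, at least $\ell-1$ of these differences are non-zero. Part (i) follows by induction, the case $D=1$ being Burnside's.

For (ii), choose $\ell$ so that $F(u,v)$ depends on $u$, and note that $\ell>e$. The hypothesis gives $\|F_{\Lambda^c}\|=\|F_\Lambda\|$. Each $\Lambda\ne\Lambda_0$ has an orbit of length at least $e$ under $\Lambda\mapsto\Lambda^c$, so by (i) we may assume that $F=F_{\Lambda_0}$. The $\ell$ functions $A_\lambda$ are then determined up to a common summand.

If no function occurs more than $\ell/2$ times among them, then \eqref{cassels} has at least $\ell^2/4$ non-zero terms, and $\|F\|^2>\ell/4$. Otherwise there is a unique choice of the $A_\lambda$ for which $I=\{\lambda:A_\lambda\ne0\}$ has fewer than $\ell/2$ elements. By uniqueness, $I$ is stable under $\lambda\mapsto\lambda^c$. It contains some $\lambda\ne1$, so $|I|\ge e$. Now \eqref{cassels} has at least $e\ell/2$ non-zero terms, and $\|F\|^2>e/2$.
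\end{proof}

\section{Proof of Lemma~\ref{A} by a device of Cassels}\label{S:A}

Take one of the pencils and replace $Y$, $C$, $g$, $w$ by inverse images in $G$. Put $Y_u=\nu^{-1}(u)$. For $\chi\in\Irr(G|\theta)$, let $S_\chi$ be the proportion of $y\in Y^*$ with $\chi(y)\ne0$, and let $M_\chi=\E_{y\in Y^*}[\chi(y)]$. We shall prove that
\begin{equation}\label{local}
\sum_\chi S_\chi\le\Bigl(\frac4m+\delta\Bigr)\sum_\chi M_\chi.
\end{equation}
Multiplying by $|Y^*|$, summing over the pencils and using \eqref{norm1} then gives \eqref{eq:A}.

We recall the standard character theory of a coset. Each $g$-invariant member of $\Irr(C)$ extends to $L=\langle C,g\rangle$, and the restriction of the extension to $Y$ is unique up to a root of unity. These restrictions form an orthonormal basis, with respect to the mean over $Y$, of the functions on $Y$ invariant under $C$-conjugation. All other irreducible characters of $L$ vanish on $Y$.

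Call a function \emph{basic} if it is a root of unity times a member of this basis. By (P1), multiplication by $\lambda\circ\nu$ permutes the basic functions, for each $\lambda\in\Irr(D)$. So does conjugation by $w$. Call two basic functions \emph{equivalent} if they differ by a root of unity and a factor $\lambda\circ\nu$. With $\beta$ running over representatives of the equivalence classes,
\[\chi(y)=\sum_\beta\beta(y)F_{\chi,\beta}(\nu(y))\qquad(y\in Y^*),\]
where $F_{\chi,\beta}\in\cR(D)$.

By Fourier inversion on $D$, inequivalent basic functions are orthogonal on each $Y_u$. Let $E_\beta$ be the group of those $\lambda$ for which $\lambda\circ\nu$ is constant on the support of $\beta$. For every other $\lambda$, the function $(\lambda\circ\nu)\beta$ is orthogonal to $\beta$. Hence the mean $e_\beta(u)$ of $|\beta|^2$ on $Y_u$ is $0$ or $|E_\beta|$, and
\begin{equation}\label{fibre}
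\E_{y\in Y_u}[\chi(y)]=\sum_\beta e_\beta(u)[F_{\chi,\beta}(u)]\qquad(u\in D^*).
\end{equation}
Call $\beta$ \emph{free} if $E_\beta=1$, in which case $e_\beta=1$ identically. If $\beta$ is not free, then $|E_\beta|>m$, because all prime divisors of $|D|$ exceed $m$ by (P2).

We now adjust the free representatives, independently of $\chi$. Let $j$ be the length of the $w$-orbit of the class of $\beta$, so that $\beta(y^{w^j})=\zeta\lambda(\nu(y))\beta(y)$ for some $\zeta$ and $\lambda$. If $j<m$, then $b^j-1$ is prime to $|D|$. Multiplying $\beta$ by $\lambda'\circ\nu$, where $(\lambda')^{b^j-1}=\lambda^{-1}$, we arrange that $\lambda=1$. Since $\chi$ is a class function, it follows that
\begin{equation}\label{symmetry}
F_{\chi,\beta}(u^{b^j})=\zeta^{-1}F_{\chi,\beta}(u)\qquad\text{if }j<m.
\end{equation}
The characters $\chi$ fall into three cases.

\smallskip
\emph{Case 1: $F_{\chi,\beta}$ is non-constant for some free $\beta$.} The $j$ classes in the $w$-orbit of $\beta$ contribute equally to $M_\chi$, so $M_\chi\ge j\|F_{\chi,\beta}\|^2$. If $j\ge m$, apply Lemma~\ref{roots}(i). If $j<m$, apply \eqref{symmetry} and Lemma~\ref{roots}(ii) with $e=m/j$. Either way $M_\chi\ge m/4$, so $S_\chi\le4M_\chi/m$.

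\smallskip
\emph{Case 2: $F_{\chi,\beta}=0$ for all free $\beta$.} By \eqref{fibre}, on each $Y_u$ with $u\in D^*$, either $\chi$ vanishes identically or the mean of $[\chi]$ exceeds $m$. So $S_\chi\le M_\chi/m$.

\smallskip
\emph{Case 3: the $F_{\chi,\beta}$ with $\beta$ free are constant and not all zero.} Then
\begin{equation}\label{case3}
\sum_{\beta\text{ free}}\bigl[\E_{u\in D^*}F_{\chi,\beta}(u)\bigr]\ge1.
\end{equation}
If $yN$ and $y'N$ are not conjugate in $G/N$, then $\sum_{\chi\in\Irr(G|\theta)}\chi(y)\overline{\chi(y')}=0$. Indeed, this sum equals $\sum_{\chi\in\Irr(G)}\chi(\iota y)\overline{\chi(y')}$, where $\iota\in\mathbb C[N]$ is the idempotent belonging to the orbit of $\theta$, and $\iota y$ is supported on $Ny$.

For free $\beta$ we have $F_{\chi,\beta}(u)=\E_{y\in Y_u}\chi(y)\overline{\beta(y)}$. By (P3), each of the vectors $v_u=(F_{\chi,\beta}(u))_\chi$, $u\in D^*$, is therefore orthogonal to all but $\delta|D^*|$ of them. Since $|\langle v_u,v_{u'}\rangle|\le(|v_u|^2+|v_{u'}|^2)/2$, we get $|\E_uv_u|^2\le\delta\E_u|v_u|^2$. Orthogonality is preserved by Galois automorphisms, so the same inequality holds for the conjugate vectors, and
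\[\sum_\chi\bigl[\E_uF_{\chi,\beta}(u)\bigr]\le\delta\sum_\chi\|F_{\chi,\beta}\|^2.\]
Sum over the free $\beta$. By \eqref{fibre} and \eqref{case3}, at most $\delta\sum_\chi M_\chi$ characters belong to Case~3. Together the three cases give \eqref{local}.\qed

\section{Automorphisms of classical groups}

In this section $S$ is a simple group of Lie type in characteristic $p$, of large rank $r$. Let $\bG$ be the corresponding adjoint algebraic group, $\tG$ its simply connected cover, $V$ the natural module of $\tG$, and $n=\dim V\le2r+1$. For $p=2$ we regard type $B$ as type $C$. Let $\phi$ be the standard $p$th power Frobenius map and $\tau$ the standard graph automorphism, with $\tau=1$ in types $B$ and $C$. Put
\[\cA=\bG\rtimes(\langle\phi\rangle\times\langle\tau\rangle),\]
and let $\deg\colon\cA\to\Z$ give the exponent of $\phi$. The group $\cA$ acts on $\tG$, and an element of degree $d$ carries $V$ to the $d$th Frobenius twist of $V$ or $V^*$. For a suitable $\sigma\in\langle\phi,\tau\rangle$ of positive degree, $S$ is the image of $\tG^\sigma$ in $\bG$, and $\Aut(S)=C_\cA(\sigma)/\langle\sigma\rangle$ \cite[\S2.5]{GLS}.

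Fix a coset of $S$ in $\Aut(S)$, and identify it with a coset $Sa\subset C_\cA(\sigma)$. Let $f_0=\gcd(\deg\sigma,\deg a)$ and $q=p^{f_0}$. Write $\deg\sigma=ff_0$ and $\deg a=ef_0$, and choose integers with $f'f+e'e=1$. For $y\in Sa$ put
\[\rho_y=\sigma^{f'}y^{e'},\qquad\gamma_y=\sigma^{-e}y^f.\]
These elements commute, have degrees $f_0$ and $0$, and satisfy
\begin{equation}\label{basis}
\sigma=\rho_y^f\gamma_y^{-e'},\qquad y=\rho_y^e\gamma_y^{f'}.
\end{equation}
The element $\gamma_y^2$ lies in $\bG^\sigma$ and equals $y^{2f}$ in $\Aut(S)$. Write $\rho=\rho_a$ and $\gamma=\gamma_a$, and let $S_0$ be the image of $\tG^\rho$ in $\bG$. The next lemma is a form of Shintani descent \cite{Shintani}.

\begin{lemma}\label{descent}
For uniform $y\in Sa$, the $\bG$-conjugacy class of $\gamma_y$ is distributed like that of a uniform element of $S_0\gamma$.
\end{lemma}

\begin{proof}
Form $\tG\rtimes\Z^2$, where $\Z^2$ is free abelian on $\sigma$ and $a$. Consider the $\tG$-orbits of commuting pairs in $\tG\sigma\times\tG a$, each weighted by the reciprocal of the order of a stabilizer. By Lang's theorem, the weight of an orbit is the probability that it contains $(\sigma,y)$, for $y$ uniform in $\tG^\sigma a$. The same holds with $(\rho,\gamma)$ in place of $(\sigma,a)$. Finally, $(x,y)\mapsto(x^{f'}y^{e'},x^{-e}y^f)$ is an equivariant bijection between the two sets of commuting pairs.
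\end{proof}

Let $\Pi$ be the set of primes not dividing $2pn$. We identify each $\Pi$-element of $\bG$ with its unique lift to a $\Pi$-element of $\tG$, so that it acts on $V$. If it is fixed by $\rho_y$, its eigenvalues are permuted by $\xi\mapsto\xi^{q^2}$.

Put $m_0=r/(6\log r)$. For $m_0\le k\le n$, let $\Pi_k$ be the set of primes modulo which $q$ has order $k/2$, $k$ or $2k$. Primes of this kind are also the ones used in \cite{GLM,LM}. Call $k$ \emph{admissible} if $\Pi_k\subset\Pi$. The primes in $\Pi_k$ exceed $m_0/2>\sqrt n$, and $n$ has at most one such divisor, so at most three values of $k$ are not admissible. Note that
\begin{equation}\label{divides}
k\mid4d\quad\text{whenever a prime in $\Pi_k$ divides $q^{2d}-1$.}
\end{equation}
For admissible $k$, let $s_y$ be the $\Pi_k$-part of $\gamma_y^2$. Call $y$ \emph{$k$-generic} if all eigenvalues of $s_y$ other than $1$ are simple and one of them has order at least $q^{\sqrt r}$.

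\begin{lemma}\label{generic}
Each $y\in Sa$ is $k$-generic for $O(\log^2r)$ values of $k$. All but a proportion $O(1/m_0)$ of the $y\in Sa$ are $k$-generic for some $k$.
\end{lemma}

\begin{proof}
Consider the orbits of $\xi\mapsto\xi^{q^2}$ on the eigenvalues of the $\Pi$-part of $\gamma_y^2$. If $y$ is $k$-generic, then by \eqref{divides} some orbit has length $d$ with $k\mid4d$. There are $O(\log r)$ orbits of length $d\ge m_0/4$, and $4d$ has $O(\log r)$ divisors $k\ge m_0$. This proves the first assertion.

By Lemma~\ref{descent}, for the second we may replace $\gamma_y$ by a uniform $x\in S_0\gamma$. After conjugation, $\rho\in\langle\phi,\tau\rangle$ and $\gamma\in\bG^\rho\tau_0$ with $\tau_0\in\{1,\tau\}$. Let $W$ be the Weyl group. For $v\in W^{\tau_0}$, let $\bT_v$ be a $\rho$-stable maximal torus of type $v$, conjugate to the diagonal torus by an element fixed by $\tau_0$. For every class function $\Psi$ on $\bG^\rho\tau_0$ which depends only on the semisimple part,
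\begin{equation}\label{tori}
\E_{x\in\bG^\rho\tau_0}\Psi(x)=\E_{v\in W^{\tau_0}}\E_{t\in\bT_v^\rho}\Psi(t\tau_0).
\end{equation}
For $\tau_0=1$, see Lehrer \cite{Lehrer}. In general, \eqref{tori} follows by adjunction from two results of Digne and Michel \cite[\S\S2, 4]{DM}: the constant function $1$ on the coset is the average over $v$ of the Deligne--Lusztig functions $R_{\bT_v\tau_0}^{\bG\tau_0}(1)$, and the Lusztig restriction of such a $\Psi$ is its ordinary restriction.

Confining $x$ to $S_0\gamma$ does no harm. If $\tau_0=1$, then $x$ and its semisimple part lie in the same coset of $S_0$, and $\bT_v^\rho$ maps onto $\bG^\rho/S_0$, whose order is prime to $\Pi$. So fixing the coset does not change the joint law of $v$ and the $\Pi$-part of $t$. If $\tau_0\ne1$, the conjugates of $S_0\gamma$ fill at least a quarter of $\bG^\rho\tau_0$, since $\bG^\rho/S_0$ is either cyclic and inverted by $\tau$, or of order at most $4$.

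It is therefore enough to consider $x=t\tau_0$ as on the right of \eqref{tori}. Given $v$, the $\Pi$-part of $x^2=t\,\tau_0(t)$ is a uniform $\tau_0$-fixed $\Pi$-element of $\bT_v^\rho$. The torus corresponds to a permutation, possibly signed, of degree between $r/2$ and $r+1$, and the underlying permutation is uniform. At the primes of $\Pi$ not dividing $q^2-1$, the group of $\tau_0$-fixed elements is a direct product over the cycles. A cycle of length $k$ contributes a cyclic group of order $q^k-\epsilon$, and an element $\xi$ of that group contributes the following eigenvalues, with $0\le i<k$:
\[
\begin{array}{lll}
\xi^{q^i},&\epsilon=1,&\text{for $S_0$ linear and $\tau_0=1$;}\\
\xi^{(-q)^i},&\epsilon=(-1)^k,&\text{for $S_0$ unitary and $\tau_0=1$;}\\
\xi^{\pm q^i},&\epsilon=\text{the sign of the cycle},&\text{otherwise.}
\end{array}
\]
Any remaining eigenvalues are $1$.

Let $k$ be the length of a longest cycle. By \eqref{cycles}, $k\ge m_0$ except with probability $O(1/r)$. A cycle of given length $k$ occurs with probability at most $1/k$, and two distinct cycles of given lengths $k,k'$ with probability at most $1/(kk')$. So, except with probability $O(1/m_0)$, the number $k$ is admissible and no other cycle has length $k'$ with $k\mid4k'$. By \eqref{divides}, the $\Pi_k$-part of $x^2$ then comes from the longest cycle alone, with $\xi$ uniform in the $\Pi_k$-part $\Xi$ of a cyclic group of order $q^k-\epsilon$.

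By Zsigmondy's theorem, there is for each large $d$ a prime $\ell_d>d$ modulo which $q$ has order $d$. If $\epsilon=-1$, take $\ell_{2k}$. If $\epsilon=1$, take $\ell_k$, and also $\ell_{k/2}$ when $k$ is even. These primes divide the order of $\xi$ except with probability $O(1/m_0)$. In each row of the table, the exponents are distinct modulo their product, so the eigenvalues are then distinct.

Finally, let $d=k$ or $2k$ according as $\epsilon=1$ or $-1$. The part of $\Phi_d(q)$ prime to $d$ divides $|\Xi|$ and is at least $q^{\varphi(d)}/(4d)$; compare \cite[\S5]{GLM}. At most $q^{2\sqrt r}$ elements of $\Xi$ have order less than $q^{\sqrt r}$. Since $\varphi(d)\ge r^{1-o(1)}$, these form a proportion $O(1/r)$.
\end{proof}

\begin{lemma}\label{pencil}
For each admissible $k$, the set of $k$-generic elements of $Sa$ is a disjoint union of generic parts of $(m_0/8,1/r)$-pencils in $\Aut(S)$ with $C\le S$ and $w\in S$.
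\end{lemma}

\begin{proof}
Let $y$ be $k$-generic, and put $s=s_y$, $D=\langle s\rangle$ and $V_1=[V,s]$. Let $\bK$ be the identity component of the subgroup of $\tG$ which preserves $V_1$ and fixes $V^s$ pointwise. It induces ${\rm SL}(V_1)$, ${\rm Sp}(V_1)$ or ${\rm SO}(V_1)$, and it contains $s$. The eigenvalues of $s$ on $V_1$ are distinct and different from $\pm1$, so $\bZ=C_\bK(s)$ is a maximal torus of $\bK$. Since $\sigma$ and $y$ fix $s$, they stabilize $\bK$ and $\bZ$. A lift of $\gamma_y^2$ to $\tG$ preserves the eigenspaces of $s$, so it centralizes $\bZ$.

For $z\in\bZ^\sigma$ put $\Nm(z)=\prod_{i=0}^{2f-1}y^i(z)$. As $y^{2f}$ centralizes $\bZ^\sigma$, we have $\Nm(y(z))=\Nm(z)$. In $\Aut(S)$ we have $(zy)^{2f}=\Nm(z)y^{2f}$, so
\begin{equation}\label{move}
s_{zy}=\nu_0(z)s,
\end{equation}
where $\nu_0(z)$ is the $\Pi_k$-part of $\Nm(z)$. The homomorphism $\nu_0$ factors through the image $Z$ of $\bZ^\sigma$ in $S$. Put
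\[C=\{z\in Z:\nu_0(z)\in D\},\qquad Y=Cy=\{y'\in Zy:s_{y'}\in D\},\qquad\nu(y')=s_{y'}.\]
Then $y$ normalizes $C$, and (P1) follows from \eqref{move}.

To see that $\nu_0(C)=D$, let $\bZ_1=\{z\gamma_y(z):z\in\bZ\}$. This is a $\rho_y$-stable torus fixed pointwise by $\gamma_y$, and it contains $s$ because $s$ has odd order. By \eqref{basis}, $\sigma$ and $y$ act on it as $\rho_y^f$ and $\rho_y^e$. As $\gcd(e,f)=1$, the map $\Nm$ restricts to the square of the usual norm $\bZ_1^\sigma\to\bZ_1^{\rho_y}$. That norm is surjective, so $s^2$, and hence $s$, lies in $\nu_0(C)$.

The map $\xi\mapsto\xi^{q^2}$ permutes the eigenvalues of $s$ on $V_1$ and commutes with inversion. Its square is thus induced by the Weyl group of $\bK$. So $\{x\in\bK:s^x=s^{q^4}\}$ is a coset of $\bZ$ in its normalizer. This coset is stable under $\sigma$ and $y$, and by Lang's theorem it contains a $\sigma$-fixed element $w$. Then $w^{-1}y(w)\in\bZ^\sigma$, so $w$ normalizes $Zy$, and hence $Y$. Thus (P2) holds with $b=q^4$, whose order modulo each prime in $\Pi_k$ is at least $m_0/8$.

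Let $u,u'\in D^*$, and suppose that $\nu^{-1}(u')$ meets a conjugate of $\nu^{-1}(u)$. Then $u'$ is the image of $u$ under an element of $\cA$. So its eigenvalues lie among the at most $4f_0n$ numbers $\xi^{\pm p^i}$, with $\xi$ an eigenvalue of $u$ and $0\le i<2f_0$. Choose an eigenline on which $s$ has order $d\ge q^{\sqrt r}$. As $u'$ runs over $D^*$, its eigenvalue on this line takes $\varphi(d)$ values equally often. Since $4f_0n/\varphi(d)\le1/r$ for large $r$, (P3) holds.

Lastly, $y\in Y^*$. For any $y'\in Y^*$, the element $s_{y'}$ generates $D$, so $y'$ is $k$-generic and leads to the same $\bZ$, $Y$ and $Y^*$. Hence the sets $Y^*$ partition the $k$-generic elements.
\end{proof}

\section{Proof of Lemma~\ref{B}}\label{S:B}

Pencils pull back along surjective homomorphisms. Factoring out the centralizer of a chief factor $M=S^t$, we may therefore assume that the group $X$ satisfies $M\le X\le\Aut(S)\wr S_t$. For $x\in X$, let $c$ be the length of the cycle of $x$ through the first factor, and let $\kappa(x)\in\Aut(S)$ be the automorphism which $x^c$ induces on that factor. Then $\kappa$ maps $Mx$ onto a coset of $S$, with fibres of equal size.

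By Lemmas~\ref{generic} and~\ref{pencil}, it suffices to prove the following. Let $Y_1\subset\kappa(Mx)$ be an $(m,\delta)$-pencil in $\Aut(S)$, with data $C_1\le S$, $\nu_0$, $\nu$ and $w_1\in S$. Then $Mx\cap\kappa^{-1}(Y_1)$ is a disjoint union of $(m,\delta)$-pencils in $X$, each with map $\nu\circ\kappa$.

Take $g\in Mx$ with $a=\kappa(g)\in Y_1$. Identify the factors in the cycle with the first by means of $1,g,\dots,g^{c-1}$. For $z=(z_0,\dots,z_{c-1})\in S^c$ we then have
\[z^g=(z_{c-1}^a,z_0,\dots,z_{c-2}),\qquad\kappa(gz)=z_1\cdots z_{c-1}\,a\,z_0.\]
Put $C=C_1^c$ and $w=(w_1,\dots,w_1)\in S^c$. The subgroup $C$ is normalized by $g$ and is unchanged when $g$ is replaced by an element of $Cg$. So the cosets $Cg$ partition $Mx\cap\kappa^{-1}(Y_1)$.

Property (P1) holds with the homomorphism $z\mapsto\prod_i\nu_0(z_i)$. Since $g^{-1}g^w=(a^{-1}a^{w_1},1,\dots,1)\in C$, the element $w$ normalizes $Cg$, and (P2) follows from $\kappa(y^w)=\kappa(y)^{w_1}$. For (P3), each cycle of an element of $X$ determines a conjugacy class of $\Aut(S)$, as in the definition of $\kappa$, and the multiset of these classes is invariant under conjugation. The elements of $Cg$ agree on all cycles but the first. So if two of them are conjugate in $X$, their images under $\kappa$ are conjugate in $\Aut(S)$.\qed

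\section{Proof of Lemma~\ref{C}}

The members of $\Irr(H|\eta)$ are products ${\rm tr}\,\mathcal P\cdot{\rm tr}\,\mathcal Q$, where $\mathcal P$ is a fixed projective representation of $H$ and $\mathcal Q$ runs over the irreducible projective representations of $H/K$ with a fixed factor set \cite[Chapter~11]{Isaacs}. Dropping the first factor can only enlarge the supports. So we may replace $H$ by a finite central extension of $H/K$, and assume that $K$ is central.

Let $\tilde S$ be a double cover of $S_k$ containing the universal cover $\tilde A$ of $A_k$. Put $\tilde M=\tilde A^t$ and $E=Z(\tilde M)$. Conjugation on $A_k^t$ gives a map $H\to S_k\wr S_t$. Let $\tilde H$ be the fibre product of $H$ and $\tilde S\wr S_t$ over $S_k\wr S_t$. The map $\tilde M\to H/K$ lifts uniquely to $H$, and the graph of the lift embeds $\tilde M$ as a normal subgroup of $\tilde H$. Now $\Irr(H|\eta)$ is the set of irreducible characters of $\tilde H$ lying over the invariant linear character $\eta\times1$ of $K\times E$.

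Let $\xi=\xi_1\times\dots\times\xi_t\in\Irr(\tilde M)$ have central character $\omega_\xi$ and inertia group $I_\xi\le\tilde H$. Its stabilizer in $\tilde S\wr S_t$ is conjugate to a product of wreath products. Each $\xi_i$ extends to its stabilizer in $\tilde S$, so by tensor induction $\xi$ extends to its own stabilizer. Let $\hat\xi$ be the pullback of this extension to $I_\xi$.

By the theorems of Clifford and Gallagher \cite[6.11, 6.17]{Isaacs}, the irreducible characters of $\tilde H$ over $\xi$ are the distinct characters $(\hat\xi\beta)^{\tilde H}$ with $\beta\in\Irr(I_\xi/\tilde M)$. Such a character lies over $\eta\times1$ exactly when $\beta$ lies over $\eta\times\omega_\xi^{-1}$. So the number of members of $\Irr(H|\eta)$ over $\xi$ depends only on $I_\xi$ and $\omega_\xi$.

Choose $\psi\in\Irr(H|\eta)$ uniformly, and then choose $\xi$ uniformly among its constituents on $\tilde M$. Sort $\Irr(\tilde A)$ into four kinds, according to the central character and to whether the character is $\tilde S$-invariant. Take a permutation of $\Irr(\tilde A)$ which preserves kinds and commutes with $\tilde S$, and apply it in every coordinate. This preserves $I_\xi$ and $\omega_\xi$, and hence the law of $\xi$. Such permutations are transitive on each kind, so $\xi_1$ is uniform given its kind.

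Up to a factor of $2$, the four kinds are counted by the self-conjugate partitions of $k$, the other partitions of $k$, and the partitions of $k$ into an even, respectively odd, number of distinct parts \cite{HH}. So each has at least $e^{c_0\sqrt k}$ members, for an absolute $c_0>0$.

We finish as in \cite{Miller}. For $\alpha\in\Irr(\tilde A)$, let $U_\alpha\subset\tilde S$ be the support of an extension of $\alpha$ to its stabilizer. A value of $\hat\xi$ is a product over cycles on the coordinates. On a coset of $\tilde M$, the factor for the cycle through the first coordinate is the extension of $\xi_1$, evaluated at a uniform element of a coset of $\tilde A$. By \eqref{union}, the support of $\psi$ therefore has density at most $|U_{\xi_1}|/|\tilde A|$.

By the orthogonality relations on a coset, recalled in Section~\ref{S:A}, the squared absolute values at $x\in\tilde S$ of the extensions of the $x$-invariant $\alpha$ sum to $|C_{\tilde A}(x)|$. By Burnside's device, $x$ lies in at most $|C_{\tilde A}(x)|\le2k^{c(x)}$ of the sets $U_\alpha$. Using \eqref{cycles} with $y=6\log k$, we obtain
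\[P(H|\eta)\le2(k+1)2^{-6\log k}+4k^{6\log k}e^{-c_0\sqrt k},\]
which is at most $k^{-2}$ for large $k$.\qed

\section{Proof of Lemma~\ref{D}}

For $J\le S_d$, let $\cov(J)$ be the proportion of $S_d$ covered by the conjugates of $J$. We use two results of Eberhard, Ford and Koukoulopoulos \cite[Theorems~1.2 and~1.3]{EFK}:
\begin{enumerate}[\rm(a)]
\item if $J$ preserves a partition into blocks of a common size between $\log d$ and $d/\log d$, then $\cov(J)=O(1/d)$;
\item if $J$ is primitive and does not contain $A_d$, then $\cov(J)\le d^{-1+o(1)}$.
\end{enumerate}
In this section \emph{thin} means having no composition factor $A_k$ with $k\ge\sqrt n$.

\begin{lemma}\label{thin}
If $J\le S_n$ is thin, then $\cov(J)\le n^{-1+o(1)}$.
\end{lemma}

\begin{proof}
Apply \eqref{union} to the stabilizer of a subset or of a partition. This shows that $\cov$ does not decrease when a group is replaced by its action on an orbit. Nor does it decrease when a transitive group is replaced by its action on a system of blocks, or by the action of a block stabilizer on its block. For the last case, note that the first return map to a block, for a uniform element of the full wreath product, is uniform.

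If all orbits of $J$ are shorter than $n/(3\log n)$, then $\cov(J)=O(1/n)$ by \eqref{cycles}. So we may assume that $J$ is transitive of degree $d\ge n/(3\log n)$. By (a), we may also assume that no block has size between $\log d$ and $d/\log d$. A maximal chain of blocks then has consecutive terms $B_1\subset B_2$ with $|B_1|<\log d$ and $|B_2|>d/\log d$.

The stabilizer of $B_2$ is thin, being an extension of a normal subgroup of $J$ by a permutation group of degree less than $\log d$. It acts primitively on the translates of $B_1$ inside $B_2$, which number more than $d/\log^2d\ge\sqrt n$. So (b) applies to this action and gives the result.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{D}]
Passing to a quotient, we may assume that $M=A_n^t\le X\le S_n\wr S_t$. Let $U$ be the union of the $M$-conjugates of $T$. It is invariant under $TM$, so by \eqref{union} it is enough to bound its density in each coset $Mx$ with $x\in T$.

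Let $R$ be the projection of $T\cap M$ to the first factor, and let $\kappa$ be as in Section~\ref{S:B}. Then $R$ is thin and normalized by $\kappa(x)$, so $J=R\langle\kappa(x)\rangle$ is thin. If $y\in U\cap Mx$, then $\kappa(y)$ is conjugate to an element of $R\kappa(x)\subset J$. For uniform $y\in Mx$, the element $\kappa(y)$ is uniform in a coset of $A_n$. The density in question is thus at most $2\,\cov(J)$, and Lemma~\ref{thin} completes the proof.
\end{proof}

\end{document}
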